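\documentclass[oneside,english,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem*{nota}{Notation}
\newcommand{\R}{\mathbb R}
\newcommand{\cB}{\mathcal B}
\newcommand{\cH}{\mathcal H}
\newcommand{\cV}{\mathcal V}
\newcommand{\cD}{\mathcal D}
\newcommand{\cS}{\mathcal S}
\newcommand{\cE}{\mathcal E}
\newcommand{\cW}{\mathcal W}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\by}{\bar y}

\begin{document}

\title[Optimal Weyl conditions for compactness]{Optimal Weyl conditions for the compactness of scalar-flat metrics on manifolds with umbilic boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
On a compact $n$-manifold with umbilic boundary, the scalar-flat conformal metrics with a given constant mean curvature may fail to be compact when $n\ge22$. We study to which order the Weyl tensor may vanish on the boundary without loss of compactness. For $n\ge 22$, the condition $|W|+|\nabla W|+|\nabla^2W|>0$ on the boundary implies compactness if and only if $n\le41$. The analogous condition with three derivatives does so if and only if $n\le31$. This gives the optimal order in every dimension $n\ge32$. Both results come from a finite dimensional criterion which applies to conditions of any order $k<(n-6)/2$.
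\end{abstract}

\maketitle

\section{Introduction}

Let $(M,g)$ be a smooth compact connected Riemannian manifold of dimension $n$ with boundary. Escobar \cite{Es} asked for a conformal metric which is scalar-flat and has constant boundary mean curvature. This is the case $p=\frac n{n-2}$ of the problem
\begin{equation}\label{eq:P}
L_gu=0\ \text{ in }M,\qquad B_gu=(n-2)u^p\ \text{ on }\partial M,\qquad u>0.
\end{equation}
Here $L_g=-\Delta_g+c_nR_g$, $c_n=\frac{n-2}{4(n-1)}$, $B_g=\partial_\nu+\frac{n-2}2h_g$, $\nu$ is the outer normal and $h_g$ is the mean curvature. We assume that $M$ is of positive type, that is, the quadratic form of $(L_g,B_g)$ is positive definite. We say that \emph{compactness holds} if for every $\bar p>1$ there is $C$ such that all solutions with $\bar p\le p\le\frac n{n-2}$ satisfy
\[
C^{-1}\le u\le C,\qquad \|u\|_{C^{2,\alpha}(M)}\le C
\]
for some $\alpha\in(0,1)$.

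Almaraz \cite{Al} proved compactness when $n\ge7$ and $\partial M$ has no umbilic point. For umbilic boundary, Felli and Ould Ahmedou \cite{FA} treated locally conformally flat manifolds. Ghimenti and Micheletti proved compactness when the Weyl tensor $W_g$ has no zero on $\partial M$, for $n>8$ in \cite{GM} and for $n=6,7,8$ in \cite{GM2}. Almaraz \cite{A2} found noncompact examples for $n\ge25$. Recently Gong, Kim, Musso and Wei \cite{GKMW1,GKMW2} showed that, for umbilic boundary and the critical exponent, the ball is the only exception to compactness exactly when $n\le21$. In their counterexamples the metric is flat to infinite order at the blow up point.

So for $n\ge22$ some hypothesis is needed. The one in \cite{GM} is the case $k=0$ of
\begin{equation}\tag{$W_k$}
|W_g|+|\nabla W_g|+\dots+|\nabla^kW_g|>0\quad\text{on }\partial M .
\end{equation}
This condition is conformally invariant and becomes weaker as $k$ grows. We look for the largest admissible $k$. Set
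\[
k_n=3\ \text{ if }22\le n\le31,\qquad k_n=2\ \text{ if }32\le n\le41,\qquad k_n=1\ \text{ if }n\ge42 .
\]
Our main results are the following.

\begin{thm}\label{thm:main}
Let $(M,g)$ be of positive type with umbilic boundary and $n\ge22$. If $(W_k)$ holds with $k=k_n$, then compactness holds.
\end{thm}

\begin{thm}\label{thm:sharp}
For every $n\ge32$ there is a smooth metric of positive type on the closed $n$-ball, with umbilic boundary, which satisfies $(W_k)$ with $k=k_n+1$ and for which \eqref{eq:P} with $p=\frac n{n-2}$ has an unbounded sequence of solutions.
\end{thm}

Thus Theorem \ref{thm:main} is optimal for every $n\ge32$, and the dimensions $31$ and $41$ cannot be increased. Both theorems follow from a criterion of arbitrary order. In Section \ref{sec:prel} we define an explicit quadratic form $P$ on a finite dimensional space $\cV'_d$ of polynomial tensors of degree at most $d$.

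\begin{thm}\label{thm:crit}
Let $k\ge1$, $d=k+2$ and $n>2d+2$.
\begin{enumerate}
\item If $P$ is positive definite on $\cV'_d$, then $(W_k)$ implies compactness on every $n$-manifold of positive type with umbilic boundary.
\item If $k\ge2$ and $P$ takes a negative value on $\cV_d'$, there is a metric as in Theorem \ref{thm:sharp} which satisfies $(W_k)$.
\end{enumerate}
\end{thm}

We do not determine the optimal order for $22\le n\le31$. It is at least $3$ by Theorem \ref{thm:main}. It is at most $6$, by Theorem \ref{thm:crit} applied to the polynomial of degree eight in \cite{GKMW1}. The criterion also says nothing if $P$ is semidefinite and degenerate.

On closed manifolds the corresponding question is settled by the work of Li and Zhang \cite{LZ}, Khuri, Marques and Schoen \cite{KMS}, Marques \cite{M4}, and Gong, Li and Matos \cite{GLM}. There the optimal order is $5$, $3$ or $1$, with jumps at $n=30$ and $n=52$. With boundary the even order $2$ also occurs, because odd powers of the normal variable interact with even ones.

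The proof of compactness follows the Pohozaev strategy with a corrected bubble, as in \cite{KMS,Al,GM}, and needs no positive mass theorem. The examples follow the scheme of Brendle \cite{B2} and Almaraz \cite{A2}. The idea of a leading term which is invariant along a line is taken from \cite{GLM}, and Proposition \ref{prop:line} shows that it is forced. The importance of tensors built from harmonic polynomials was discovered in \cite{GKMW1}. The form $P$ is evaluated by another method in \cite{GKMW1,GKMW2}.

The paper is organized as follows. Section \ref{sec:prel} introduces $P$, and Section \ref{sec:points} recalls the basic facts on blow up points. Sections \ref{sec:est} and \ref{sec:poho} attach a polynomial tensor to a blow up point and derive the conditions it must satisfy. Section \ref{sec:sign} determines the sign of $P$. Section \ref{sec:split} contains the splitting lemma and Section \ref{sec:proof} the proofs of the theorems. Three lemmas are proved in the Appendix.

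\section{Preliminaries and notations}\label{sec:prel}

\begin{nota}
We set $m=n-1$, $y=(\by,t)\in\R^n_+$, $r=|\by|$ and $\varrho=(1+t)^2+r^2$. The standard bubble is $U=\varrho^{-(n-2)/2}$, and $B_R^+$ is the half ball of radius $R$. Repeated indices run from $1$ to $m$. We put $X_0=D=y\cdot\nabla$, $\hat X_0=D+\frac{n-2}2$, and $X_a=\hat X_a=\partial_a$ for $1\le a\le m$. Throughout, $3\le d<\frac{n-2}2$.
\end{nota}

By \cite[Proposition 3.1]{M1}, each $q\in\partial M$ has a conformal metric $\Lambda_q^{4/(n-2)}g$ whose Fermi coordinates have determinant $1+O(|x|^n)$. Here $\Lambda_q(q)=1$, the tangential gradient of $\Lambda_q$ vanishes at $q$, and everything depends smoothly on $q$, locally. In these \emph{conformal Fermi coordinates} the metric is $\exp(h)$ with $h$ tangential. Since $\partial M$ is umbilic,
\begin{equation}\label{eq:fermi}
\operatorname{tr}h=O(|x|^n),\quad h(\bar x,0)\bar x=0,\quad \partial_nh(\bar x,0)=O(|x|^{n-1}),\quad h=O(|x|^2).
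\end{equation}

The quadratic form of the problem linearized at $U$ is
\[
\cB(\phi,\phi)=\int_{\R^n_+}|\nabla\phi|^2-n\int_{\partial\R^n_+}\varrho^{-1}\phi^2,\qquad\phi\in\dot H^1(\R^n_+).
\]
The metric $U^{4/(n-2)}|dy|^2$ is that of a Euclidean ball. So the Dirichlet form has eigenvalues $n-2+2j$, $j\ge0$, with respect to $\int_{\partial\R^n_+}\varrho^{-1}\phi^2$. The first eigenfunction is $U$, and the functions $\hat X_aU$ span the kernel of $\cB$. They also span the solutions of the linearized problem which decay like a negative power of $|y|$ \cite[Section 2]{Al}.

Let $\cH_d$ be the space of symmetric trace-free $m\times m$ matrices $H$ of polynomials in $y$ of degree at most $d$ with $\partial_tH(\by,0)=0$. We write $H_j$ for the homogeneous part of degree $j$. Let $\cD V$ be the trace-free part of $\partial_aV_b+\partial_bV_a$ on $\R^n$, and let $\bar\cD$ be the same operator on $\R^m$. We call $H$ \emph{trivial} if $H=\cD V$ for a polynomial field $V$ tangent to the boundary. We define
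\[
\cV_d=\cH_d/\{\text{trivial tensors}\},\qquad \cV_d'=\{H\in\cV_d:\ \partial_mH_d\text{ is trivial}\}.
\]

\begin{lem}\label{lem:gauge}
\begin{enumerate}
\item $H\in\cH_d$ is trivial if and only if its linearized Weyl tensor $\cW(H)$ vanishes.
\item Restriction to $t=0$ is a bijection from the trivial tensors onto the tensors $\bar\cD\bar V$, with $\bar V$ a polynomial field on $\R^m$ of degree at most $d+1$.
\item If $\bar\cD\bar V(\by)\by=0$, then $\bar\cD\bar V=0$.
\end{enumerate}
\end{lem}

For tangential trace-free $h$ we have $L_{\exp(h)}=-\Delta+L^1_h+L^2_{h,h}+\dots$, where
\begin{align*}
L^1_hv&=\partial_j(h_{jl}\partial_lv)+c_n(\partial_{jl}h_{jl})v,\\
L^2_{h,h}v&=-\tfrac12\partial_j((h^2)_{jl}\partial_lv)+c_n\big(\tfrac12|\dv h|^2-\tfrac14|\nabla h|^2-\dv(h\dv h)\big)v .
\end{align*}
These operators are symmetric and differentiate $v$ only tangentially. For any bubble $V$, the matrix $c_n\partial_{jl}V^2-\partial_jV\partial_lV$ is a multiple of the identity. Hence
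\begin{equation}\label{eq:div}
U\,L^1_hU\ \text{ and }\ \hat X_aU\,L^1_hU\ \text{ are tangential divergences.}
\end{equation}
By the Fredholm alternative, for $H\in\cH_d$ there is a unique $\Psi_H\in\dot H^1$, orthogonal to the kernel, with $\cB(\Psi_H,\cdot)=-\int L^1_HU\,\cdot$. By \eqref{eq:div} it is orthogonal to $U$, so $\cB(\Psi_H,\Psi_H)\ge0$. Green's formula gives $|\nabla^j\Psi_H|\le C(1+|y|)^{d+2-n-j}$. We define symmetric forms by
\begin{equation}\label{eq:Q}
Q=Q_0+Q_1,\qquad Q_0(H,K)=-\frac4{c_n}\int UL^2_{H,K}U,\qquad Q_1(H,K)=\frac4{c_n}\cB(\Psi_H,\Psi_K),
\end{equation}
and we set $Q(H)=Q(H,H)$ and
\[
P(H)=Q(DH,H).
\]

\begin{lem}\label{lem:Q}
We have $Q\ge0$ on $\cH_d$, with equality exactly on trivial tensors. In particular $Q$ and $P$ are defined on $\cV_d$. Moreover, if $\Psi-\Psi_H\in\ker\cB$, then
\begin{equation}\label{eq:I}
I_a(H):=\frac{c_n}4Q(X_aH,H)=\int\hat X_aU\,(L^1_H\Psi+L^2_{H,H}U)+\hat X_a\Psi\,L^1_HU .
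\end{equation}
\end{lem}

\section{Isolated and isolated simple blow up points}\label{sec:points}

Let $u_i$ solve \eqref{eq:P} with exponents $p_i$, and put $\tau_i=\frac n{n-2}-p_i$. We allow metrics which converge smoothly, so that the following notions apply to rescalings. Let $x_i\to x_0$ be local maxima of $u_i|_{\partial M}$ with $u_i(x_i)\to\infty$. In Fermi coordinates at $x_i$ set
\[
\delta_i=u_i(x_i)^{1-p_i},\qquad v_i(y)=u_i(\delta_iy)/u_i(x_i).
\]

\begin{defn}
The blow up point is \emph{isolated} if $u_i(x)\le C|x|^{-1/(p_i-1)}$ on a fixed boundary ball. It is \emph{isolated simple} if, in addition, the product of $s^{1/(p_i-1)}$ and the mean of $u_i$ on the hemisphere of radius $s$ has exactly one critical point in a fixed interval $(0,\rho)$.
\end{defn}

The next two results require no curvature assumption. See \cite[Section 4]{Al} and \cite[Sections 3 and 7]{GM}.

\begin{prop}\label{prop:simple}
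At an isolated blow up point, $\tau_i\to0$ and $v_i\to U$ in $C^2_{\rm loc}$. If the point is isolated simple, then $\delta_i^{\tau_i}\to1$ and $C^{-1}U\le v_i\le CU$ on $B^+_{\rho/\delta_i}$ for some $\rho>0$.
\end{prop}

\begin{prop}\label{prop:select}
If $\max u_i\to\infty$, then $\tau_i\to0$. Moreover there are finite sets $S_i$ of local maxima of $u_i|_{\partial M}$, near which $u_i$ is close to a rescaled bubble, such that
\[
u_i(x)\,d(x,S_i)^{\frac1{p_i-1}}\le C\ \text{ on }\partial M,\qquad u_i(q)\,d(q,q')^{\frac1{p_i-1}}\ge C^{-1}\ \text{ for }q\ne q'\text{ in }S_i .
\]
\end{prop}

\begin{defn}\label{def:adm}
A blow up point $x_i\to x_0$ is \emph{admissible} if there are small radii $\rho_i$, with $R_i=\rho_i/\delta_i\to\infty$, such that $\tau_i\to0$, $v_i\to U$ in $C^2_{\rm loc}$, $v_i\le CU$ on $B^+_{4R_i}$, and one of the following holds:
\begin{itemize}
\item[(A)] $\rho_i$ is constant;
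\item[(B)] $\rho_i\to0$, and $R_i^{n-2}v_i(R_iy)\to a|y|^{2-n}+b(y)$ in $C^2_{\rm loc}$ on the punctured half ball of radius $2$. Here $a>0$, $b$ is harmonic with zero Neumann data, and $b(0)>0$.
\end{itemize}
\end{defn}

These properties persist in conformal Fermi coordinates at $x_i$, which we use from now on. The boundary nonlinearity is then multiplied by $\Lambda_{x_i}^{-\tau_i}$. We still have $v_i(0)=1$ and $\partial_jv_i(0)=0$ for $j\le m$.

\section{Blow up estimates}\label{sec:est}

Let $x_i\to x_0$ be admissible and assume $(W_{d-2})$ at $x_0$. We often omit the index $i$. Let $\exp(h)$ be the metric, let $h^{(j)}$ be the Taylor terms of $h$, and set
\[
\hat h(y)=h(\delta y),\qquad \hat g=\exp(\hat h),\qquad\theta=\sum_{j=2}^d\delta^j|h^{(j)}| .
\]
Condition $(W_{d-2})$ gives $c\delta^d\le\theta\le C\delta^2$. Therefore
\begin{equation}\label{eq:h}
|\nabla^j\hat h|\le C\min\{\theta(1+|y|)^{d},\ \delta^2(1+|y|)^2\}(1+|y|)^{-j}\quad\text{on }B_{4R}^+ .
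\end{equation}
Along a subsequence, $\hat h/\theta\to H$ in $C^\infty_{\rm loc}$, with $0\ne H\in\cH_d$. By \eqref{eq:fermi} and Lemma \ref{lem:gauge}, no nonzero homogeneous part of $H$ is trivial. We call $H$ the \emph{profile}.

Fix $\gamma=\frac{n-2}2+\frac14$. Then $d<\gamma$, $d+\gamma<n-2$ and $2\gamma=n-\frac32$.

\begin{lem}\label{lem:est}
Let $\phi=v-U$ and $\alpha=\theta+\tau+R^{-\gamma}$. Then
\[
|\nabla^j\phi|\le C\alpha(1+|y|)^{\gamma+2-n-j}\quad\text{on }B^+_{2R},\qquad j=0,1,2 .
\]
\end{lem}

\begin{proof}
Put $\beta=n-2-\gamma$. By \eqref{eq:fermi}, \eqref{eq:h} and $v\le CU$,
\[
L_{\hat g}\phi=O(\alpha(1+|y|)^{-\beta-2}),\qquad B_{\hat g}\phi-b\phi=O(\alpha(1+|y|)^{-\beta-1}),
\]
where $|b|\le C(1+|y|)^{-3/2}$ and $b\to n/\varrho$ locally. Also $|\phi|\le C\alpha|y|^{-\beta}$ for $|y|=4R$.

For small $\eta>0$ let $\omega=|y|^{-\beta}(1-\eta t/|y|)$. If $R_0$ is large and $\rho_i$ is small, then on $R_0\le|y|\le4R$ we have
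\[
L_{\hat g}\omega\ge c|y|^{-\beta-2},\qquad (B_{\hat g}-b)\omega\ge c|y|^{-\beta-1}.
\]
The maximum principle gives $|\phi|\le C(\alpha+\mu)(1+|y|)^{-\beta}$, where $\mu=\sup_{B_{R_0}^+}|\phi|$.

Suppose $\mu/\alpha\to\infty$. Then $\phi/\mu$ converges to a nonzero decaying solution of the linearized problem whose value and tangential gradient vanish at $0$. No nonzero combination of the $\hat X_aU$ has this property. So $\mu\le C\alpha$. Rescaled Schauder estimates bound the derivatives.
\end{proof}

\section{A Pohozaev type identity}\label{sec:poho}

\begin{prop}\label{prop:poho}
The profile satisfies $P(H)\le0$.
\end{prop}

\begin{proof}
Set
\[
\mathcal P=\int_{|y|=R,\,t>0}\Big(\tfrac{n-2}2v\,\partial_\nu v-\tfrac R2|\nabla v|^2+R(\partial_\nu v)^2\Big),\qquad J=\int_{B_R^+}\hat X_0v\,(L_{\hat g}+\Delta)v .
\]
Multiply $\Delta v=(L_{\hat g}+\Delta)v$ by $\hat X_0v$ and integrate by parts. Since $\frac{n-1}{p+1}-\frac{n-2}2=\frac{(n-2)\tau}{2(p+1)}$, we obtain
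\begin{equation}\label{eq:poho}
\mathcal P=J+(c+o(1))\tau+O(R^{-2\gamma}+\delta^{n-2}),\qquad c>0 .
\end{equation}
The errors come from the edge $\{|y|=R,\ t=0\}$ and from the mean curvature.

Removing the trace of $\hat h$ changes $J$ by $O(\delta^{n-2})$. By \eqref{eq:div},
\[
\int_{B_R^+}\hat X_0U\,L^1_{\hat h}U=O(\theta R^{d+2-n})=O(\theta R^{-\gamma}).
\]
The rest of the integrand of $J$ is
\begin{equation}\label{eq:rest}
\hat X_0\phi\,L^1_{\hat h}U+\hat X_0v\,L^1_{\hat h}\phi+\hat X_0v\,(L_{\hat g}+\Delta-L^1_{\hat h})v .
\end{equation}
By \eqref{eq:h} and Lemma \ref{lem:est}, it is bounded by $C\theta\alpha(1+|y|)^{d+\gamma+2-2n}$, which is integrable. Thus $J=O(\theta\alpha+\delta^{n-2})$, and we note that $\delta^{n-2}=o(\theta^2)$.

In case (A), both $\mathcal P$ and $R^{2-n}$ are $O(\delta^{n-2})$. In case (B), $R^{n-2}\mathcal P$ tends to a negative multiple of $ab(0)$. In both cases \eqref{eq:poho} gives
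\[
R^{2-n}+\tau\le C\theta^2,\qquad \mathcal P\le o(\theta^2).
\]
Hence $R^{-\gamma}+\tau=o(\theta)$. So $\phi/\theta$ converges in $C^2_{\rm loc}$ to some $\Psi$ with $\Psi-\Psi_H\in\ker\cB$. By dominated convergence in \eqref{eq:rest} and by \eqref{eq:I}, $J/\theta^2\to\frac{c_n}4P(H)$. Now \eqref{eq:poho} gives $P(H)\le0$.
\end{proof}

\begin{prop}\label{prop:line}
After a rotation of $\R^m$, the profile belongs to $\cV_d'$.
\end{prop}

\begin{proof}
We may assume $H_d\ne0$, so that $\theta/\delta^d\to c>0$. Let $W$ be the Weyl tensor of type $(3,1)$, written in conformal Fermi coordinates at $x_0$. The change of coordinates from $x_i$ to $x_0$ tends smoothly to the identity. Therefore
\[
\delta^{2-d}W(x_i+\delta y)\to c\,\cW(H)(y)\quad\text{in }C^\infty_{\rm loc}.
\]
In particular the Taylor expansion of $W$ at $x_0=0$ begins with $c\,\cW(H_d)$.

Suppose that $x_i/\delta_i\to\xi\in\R^m$ along a subsequence. Then $\cW(H)=\cW(H_d)(\cdot+\xi)$. By Lemma \ref{lem:gauge}, $H=H_d(\cdot+\xi)$ in $\cV_d$, and so
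\begin{equation}\label{eq:hom}
Q(DH,H)+\xi_jQ(\partial_jH,H)=d\,Q(H)>0 .
\end{equation}
Repeat the proof of Proposition \ref{prop:poho} with $\partial_jv$ in place of $\hat X_0v$. The boundary terms are now $O(R^{-2\gamma}+\tau\delta+\delta^{n-2})=o(\theta^2)$. Hence $Q(\partial_jH,H)=0$, and \eqref{eq:hom} contradicts $P(H)\le0$.

So $|x_i|/\delta_i\to\infty$, and we may assume $x_i/|x_i|\to e$. The derivatives of $W$ of order $d-3$ at $x_i$ are $O(\delta_i)=o(|x_i|)$. Thus $\cW(\partial_eH_d)=0$, and $\partial_eH_d$ is trivial.
\end{proof}

\section{Sign estimates of the Pohozaev form}\label{sec:sign}

In this section $n\ge22$, and $Q$ is multiplied by $(n-2)\Gamma(n-3)/\int_{\R^m}(1+r^2)^{2-n}$. We set
\[
t_k=\frac{t^k}{k!},\quad \Gamma_N=\Gamma(n-2-N),\quad \Pi_j=\prod_{i=1}^j(n-2i),\quad B_{kl}=\binom{k+l-2}{k-1},\quad C_{kl}=\binom{k+l}k,
\]
with $B_{kl}=0$ if $kl=0$. Let $\mathbb E$ be the expectation for the standard Gaussian measure on $\R^m$. For tensors $p(\by)$, $q(\by)$ put
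\[
E(p,q)=\mathbb E[p\cdot q],\qquad T(p,q)=\mathbb E\big[\nabla p\cdot\nabla q-2(p\by-\dv p)\cdot(q\by-\dv q)\big].
\]

We also need a notation for the source $L^1_HU$. Let $Y(\by)$ be a homogeneous harmonic polynomial of degree $\ell$, and let $\xi$ be the tangential frequency. Put $\zeta=2|\xi|$, $x=\zeta t$, $x_k=x^k/k!$ and $z=\zeta+x$. A function has \emph{symbol} $F=\sum F_{ka}x_k\zeta^{-a}$ if its tangential Fourier transform is $F$ times that of $Y(-\partial)U$. The symbol of $t_kY(-\partial)U$ is $x_k\zeta^{-k}$. With $U_1=(n-2)U/\varrho$ and $U_2=nU_1/\varrho$ we have
\begin{equation}\label{eq:source}
L^1_{a(t)p}U=a(t)\big[c_n(\partial_{jl}p_{jl})U-(\by\cdot\dv p)U_1+p(\by,\by)U_2\big].
\end{equation}

\begin{lem}\label{lem:form}
\begin{enumerate}
\item If $p,q$ are homogeneous and $\deg p+\deg q=2j$, then
\begin{equation}\label{eq:Q0}
Q_0(t_kp,t_lq)=\Gamma_{k+l+2j}\,\Pi_j\big[(n-2-2j)B_{kl}E(p,q)+C_{kl}T(p,q)\big].
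\end{equation}
\item If $L^1_HU$ has symbol $F$, and $\langle Y^2\rangle$ is the mean of $Y^2$ on $S^{m-1}$, then
\begin{equation}\label{eq:Q1+}
Q_1(H)\le Q_1^+(H):=4^{2-\ell}m\langle Y^2\rangle\sum F_{ka}F_{lb}\,(C_{k+1,l+1}+n+1)\,\Gamma_{a+b+4-2\ell}.
\end{equation}
\item If moreover $Y=A(\by,\by)$ with $|A|=1$, then
\begin{multline}\label{eq:Q1}
Q_1(H)=\frac2{n+1}\sum F_{ka}F_{lb}\Big[(C_{k+1,l+1}+1)\Gamma_{a+b}\\
+\frac n{(a+1)(b+1)}\Big(\Gamma_{a+b-1}-\frac{\Gamma(n-a)\Gamma(n-b)}{\Gamma(n+1)}\Big)\Big].
\end{multline}
\item If $L^1_HU=\sum a_kt_kYU_2$ and $\ell\ge2$, then
\begin{equation}\label{eq:hardy}
Q_1(H)\le\frac{\mathbb EY^2}{\ell-1}\,\Pi_{\ell-2}\sum a_ka_lC_{kl}\Gamma_{k+l+2\ell-4}.
\end{equation}
\end{enumerate}
\end{lem}

The proof of \eqref{eq:Q0} shows that its two terms are positive mixtures of the forms $E$ and $T$ over Gaussian measures of variable variance. We call them the \emph{normal} and the \emph{tangential} part. Gaussian integration by parts gives
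\[
T(p,p)=\mathbb E\big[|\nabla p|^2-2|p|^2-2\partial_lp_{ij}\partial_jp_{il}\big].
\]
So Hermite components of different degrees are orthogonal for $E$ and $T$. On Hermite degree $j$, the form $T$ has eigenvalues $-(j+2)$, $0$, $j$ with respect to $E$. They correspond to the Young shapes $[j+2]$, $[j+1,1]$, $[j,2]$.

\subsection*{Decomposition into types}

The $O(m)$-isotypic components of $\cV_d$ are orthogonal for $Q_0$ and $Q_1$, and $D$ preserves them. So we can study $P$ on each of them. It is positive on any component which contains only one degree.

We call $(\ell)$ the type of the harmonic polynomials of degree $\ell$, and we call these types \emph{scalar}. On the other types $L^1_HU=0$, so $Q=Q_0$. On them also $T\ge0$, because totally symmetric tensors have scalar type.

By Lemma \ref{lem:gauge} we may choose the boundary value of $H$ in any invariant complement of the range of $\bar\cD$. In degree at most two this leaves only $\omega_{jl}=W_{jalb}y_ay_b$, with $W$ an algebraic Weyl tensor. A boundary value of type $(\ell)$ is a combination of the trace-free parts of
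\[
r^{2a}\nabla^2Y,\qquad r^{2a}(\by\otimes\nabla Y+\nabla Y\otimes\by),\qquad r^{2a}Y\by\otimes\by .
\]
We work modulo $\bar\cD(r^{2a}\nabla Y)$ and $\bar\cD(r^{2a}Y\by)$. In degree at most five, this leaves only
\[
K_Y=r^{m+2\ell+2}\nabla^2(r^{2-m-2\ell}Y),\qquad \ell=2,3 .
\]
The tensor $K_Y$ is harmonic of degree $\ell+2$, and $T(K_Y,K_Y)/E(K_Y,K_Y)=\ell+2-4\frac{m+\ell-1}{m+2\ell}>0$. It is $Q_0$-orthogonal to the terms of $\cH_5$ which contain $t$. Hence
\begin{equation}\label{eq:drop}
\text{in a lower bound for $Q_0$ we may discard $K_Y$.}
\end{equation}

The decisive type is $(2)$. Fix a trace-free matrix $A$ with $|A|=1$, and put $Y=A(\by,\by)$ and $A^\sharp=A\by\otimes\by+\by\otimes A\by$. Define
\begin{gather*}
p_1=r^2A,\qquad p_2=\frac{mA^\sharp-2YI-2r^2A}{2(m-2)},\\
p_3=\frac1{n(n-3)}\Big(r^4A-r^2A^\sharp+Y\frac{r^2I+(m-2)\by\otimes\by}{m-1}\Big).
\end{gather*}
Since $p_3\by=0$, Lemma \ref{lem:gauge} allows us to use $p_3$ in place of $K_Y$. So in $\cV_5$ this type is described by the nine tensors
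\begin{equation}\label{eq:basis}
t_2A,\ t_3A,\ t_4A,\ t_5A,\ t_3p_1,\ t_3p_2,\ t_2p_2,\ p_3,\ t_2p_1 .
\end{equation}
With $c=\frac m{m-1}$, the symmetric matrices of $E$ on $(A,p_1,p_2)$ and of $T$ on $(A,p_1,p_2,p_3)$ are
\begin{gather}
E=\begin{pmatrix}1&m&0\\&m(m+2)&0\\&&\frac{m(m+4)}{2(m-2)}\end{pmatrix},\notag\\
T=-\begin{pmatrix}2&2m&0&2c\\&2m^2+8&2(m+4)&2c(m-2)\\&&\frac{m^2-16}{m-2}&2c\frac{m+4}{m-2}\\&&&c(m+4)\big(\frac2{n-2}-\frac{20}{n(n-3)}\big)\end{pmatrix}.\label{eq:ET}
\end{gather}
By \eqref{eq:source} and \eqref{eq:symbols} below, the sources of $t_kA$, $t_kp_1$, $t_kp_2$ and $p_3$ have the symbols
\begin{equation}\label{eq:F}
\frac{x_k}{\zeta^k},\quad\frac{x_k(2(n-2)(z+2)-z^2)}{\zeta^{k+2}},\quad\frac{x_k((n-3)(z+2)-z^2)}{\zeta^{k+2}},\quad\frac{z^2+6z+12}{\zeta^4}.
\end{equation}
Formulas \eqref{eq:Q0}, \eqref{eq:Q1}, \eqref{eq:ET} and \eqref{eq:F} give $Q$ exactly on \eqref{eq:basis}. The numerical values below are evaluations of these formulas.

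We need upper bounds on two further families. First,
\begin{equation}\label{eq:lin}
Q(H)\le\text{the normal part of }Q_0(H),\qquad H=t_2p+t_3p',\quad p,p'\text{ linear}.
\end{equation}
On the nonscalar type, $T=0=Q_1$. On type $(3)$, $T=-3E$ and \eqref{eq:hardy} applies. On type $(1)$, with $Y=e\cdot\by$ and $p=\by\otimes e+e\otimes\by-\frac2mYI$, we have $T=-(2-\frac2m)E$ and the symbol is $\frac{m-1}mx_k\zeta^{-k}(m-z)$. Thus, for $k,l\in\{2,3\}$,
\[
\frac{Q_1^+(t_kp,t_lp)}{\Gamma_{k+l+2}\Pi_1E(p,p)}=\frac{2C_{k+1,l+1}}{n+1}+2+\frac{2(k+1)(l+1)}{n-1}.
\]
This $2\times2$ matrix decreases with $n$, and it is below $(2-\frac2m)C_{kl}$ for $n=22$. Since $(\Gamma_{k+l+2})$ is positive definite, \eqref{eq:lin} follows.

Second, if $q$ is quadratic and has no component of type $(2)$, then $q$ is harmonic and
\begin{equation}\label{eq:quad}
Q(t_3q)\le\Gamma_{10}\Pi_2(6n+4)E(q,q).
\end{equation}
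On nonscalar types this follows from $T\le2E$. On type $(4)$ it follows from \eqref{eq:hardy} and $T=-4E$. On type $(0)$ we have $q=\by\otimes\by-r^2I/m$, $T<0$, and the symbol is $\frac{m-1}{4m}x_3\zeta^{-3}((z-n+2)^2-n+2)$. Hence
\[
\frac{Q_1^+(t_3q)}{\Gamma_{10}\Pi_2E(q,q)}=\frac{140(n-2)(n-3)}{(n^2-1)(n-4)}+\frac{2(n^2+27n-18)}{(n-1)(n-4)}<12,
\]
which is enough.

\begin{prop}\label{prop:pos}
The form $P$ is positive definite on $\cV_3$ for $n\ge22$, on $\cV_4$ for $32\le n\le41$, and on $\cV_5$ for $22\le n\le31$.
\end{prop}

\begin{proof}
We use the identity
\begin{equation}\label{eq:XZ}
4\lambda P(H)=Q(X)-Q(Z),\qquad X=(\lambda+D)H,\quad Z=(\lambda-D)H .
\end{equation}
Put $s=n-12$. Each type is even or odd under $\by\mapsto-\by$.

\emph{Step 1. The space $\cV_3$.} Only type $(2)$ contains two degrees, through $t_2A$ and $t_3A$. By \eqref{eq:Q0}, the squared $Q_0$-distance of $t_2A$ from $\R t_3A$ is at least $\frac12(n-6)\Gamma_4$. By \eqref{eq:hardy}, $Q(t_2A)\le2(n-2)\Gamma_4$. We conclude by \eqref{eq:XZ} with $\lambda=3$, since $\frac{25}2(n-6)>2(n-2)$.

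\emph{Step 2. The Weyl type, for $d=5$ and $n\le41$.} Take the basis $\omega$, $\frac{r^2\omega}{(n+3)(n-6)}$, $t_2\omega$, $t_3\omega$, with degrees $2,4,4,5$. After a diagonal scaling, the matrix of $P$ is
\[
\begin{pmatrix}\mu_4&\mu_6&\mu_6&\mu_7\\&\kappa\mu_8&\mu_8&\mu_9\\&&n\mu_8&\frac{3n+2}2\mu_9\\&&&(3n+2)\mu_{10}\end{pmatrix},\quad \mu_N=\frac{N\Gamma_Ns^{N-10}}{\Gamma_{10}},\quad\kappa=\frac{(n+7)(n-8)}{(n+3)(n-6)}.
\]
Since $\kappa\ge1$, we may replace $\kappa$ by $1$. Eliminate the second and third variables. The remaining diagonal entries are
\[
\mu_4\Big(1-\frac98\frac{(n-9)(n-10)}{(n-7)(n-8)}\Big)\ge\frac4{187}
\]
and a number larger than $130$. The off-diagonal entry $\mu_7-\mu_6\mu_9/\mu_8$ has modulus less than $1.4$. So the matrix is positive definite.

\emph{Step 3. Even types other than $(2)$ and the Weyl type.} Here $H=t_2q+t_3q'+b(\by)$, with $q,q'$ harmonic quadratic and $b$ quartic. The term $b$ occurs only in nonscalar types. There $T=0$ in Hermite degree two, so $b$ is $Q$-orthogonal to the other terms and can be ignored.

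Take $\lambda=4$, so that $Z=-t_3q'$. From $T\ge-4E$ and \eqref{eq:Q0} we get
\[
Q(X)\ge\tfrac{81}2(3n-58)\Gamma_{10}\Pi_2E(q',q').
\]
This exceeds the bound \eqref{eq:quad} for $Q(Z)$ if $q'\ne0$. If $q'=0$, then $H$ is homogeneous.

\emph{Step 4. Odd types.} Type $(5)$ has only one degree, and we exclude it. The terms of $H$ containing $t$ are $t_2p^2+t_3p^3+t_4p^4+t_2q$, with $p^k$ linear and $q$ cubic. Put $p^5=\frac{n-4}2\Delta q$.

The Hermite components of $q$ are $q_{(1)}=\frac12\Delta q$ and $q_{(3)}$. They satisfy
\[
E(q_{(3)},q_{(3)})\ge\frac2{m+2}E(q_{(1)},q_{(1)}).
\]
In Hermite degree one, $T\ge-3E$. In Hermite degree three we claim $T\ge-\frac92E$. Indeed, a totally symmetric $5$-tensor of type $(1)$ or $(3)$ corresponds to a polynomial divisible by $r^2$. So at least one tenth of its squared norm lies in its trace part with respect to a given pair of indices. Since $q$ is trace-free, at most nine tenths of $E(q_{(3)},q_{(3)})$ comes from the eigenvalue $-5$.

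Take $\lambda=5$. On scalar types, \eqref{eq:Q0}, \eqref{eq:drop} and \eqref{eq:lin} give
\begin{equation}\label{eq:odd}
Q(X)-Q(Z)\ge\Pi_1\sum_{\alpha,\beta}\Gamma_{d_\alpha+d_\beta}M_{\alpha\beta}E(\pi_\alpha,\pi_\beta),
\end{equation}
where $\pi=(8p^2,9p^3,10p^4,10p^5)$, $(d_\alpha)=(3,4,5,5)$ and
\[
M=\begin{pmatrix}\frac{15s-24}8&\frac{35s-80}{12}&4s-13&2s-6\\&\frac{160s-340}{27}&10s-25&3s-12\\&&20s-50&4s-21\\&&&\frac{s+6}{s+8}\big(2s-10+\frac{4s-38}{s+13}\big)\end{pmatrix}.
\]
For $d=4$ only the upper left $2\times2$ block occurs, and it is positive definite for $s\ge10$. For $d=5$, the table at the end of this proof shows that $(\Gamma_{d_\alpha+d_\beta}M_{\alpha\beta})$ is positive definite for $n\le31$.

On nonscalar types, the normal part of $Q(X)-Q(Z)$ alone satisfies \eqref{eq:odd}. It remains to show that the tangential part contributes a nonnegative amount to $P$. It vanishes in Hermite degree one. In Hermite degree five it involves only $H_5$. In Hermite degree three it is the product of the nonnegative form $T$ and a scalar form on three elements, namely $1$, $t_2$ and the variance. These have degrees $3,5,5$ and Gram matrix
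\[
\begin{pmatrix}\Gamma_6\Pi_3&\Gamma_8\Pi_3&\Gamma_8\Pi_4\\&6\Gamma_{10}\Pi_3&\Gamma_{10}\Pi_4\\&&\Gamma_{10}\Pi_5\end{pmatrix}.
\]
The squared cosine of the angle between the first element and the span of the other two is
\[
\frac{(n-11)(n-12)(5n-42)}{(n-9)(n-10)(5n-52)}\le\frac{n-12}{n-10}<\frac{15}{16}\qquad(n\le31).
\]
As $\frac{15}{16}=\frac{4\cdot3\cdot5}{(3+5)^2}$, this gives the required sign. If $P(H)=0$, these inequalities force $H_3$ and $H_4$ to be trivial, and then so is $H$.

\emph{Step 5. Type $(2)$.} Take $\lambda=4$, so that $Z=2H_2+H_3-H_5$. By \eqref{eq:drop} it suffices to check that
\begin{equation}\label{eq:crude}
Q_0(X)-Q_0(Z)-Q_1^+(Z)
\end{equation}
is positive definite on the tensors \eqref{eq:basis} of degree at most $d$ other than $p_3$. We do this for $d=5$, $n\le30$, and for $d=4$, $n\le39$. For $(d,n)=(4,40)$ we use $Q_1(Z)$ in place of $Q_1^+(Z)$. For $(d,n)=(5,31)$ and $(4,41)$ we use the exact matrix of $P$, including $p_3$.

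In each case, and for the matrix of Step 4, Gaussian elimination in the listed order has positive pivots. The last pivot, as a percentage of the last diagonal entry, is at least the following.
\[
\begin{array}{c|cccccccccc}
n&22&23&24&25&26&27&28&29&30&31\\\hline
\text{Step 4}&1.3&3.1&4.0&4.5&4.7&4.7&4.6&4.5&4.3&4.1\\
\text{type }(2),\ d=5&3.0&2.5&2.0&1.6&1.2&0.9&0.6&0.3&0.06&0.2\\[4pt]
n&32&33&34&35&36&37&38&39&40&41\\\hline
\text{type }(2),\ d=4&3.6&3.1&2.5&2.0&1.5&1.1&0.7&0.3&0.008&0.13
\end{array}
\]
As an example take $n=31$. Multiply each tensor in \eqref{eq:basis} by $s^{\deg}$, and divide the last five by $(n-1)(n-2)$. The pivots of $2P/(s^{10}\Gamma_{10})$ are then approximately
\[
401.9,\quad304.2,\quad328.6,\quad485.2,\quad131.9,\quad22.5,\quad1.99,\quad0.40,\quad0.70 .\qedhere
\]
\end{proof}

\begin{prop}\label{prop:neg}
The form $P$ takes a negative value on $\cV'_5$ for $32\le n\le41$, and on $\cV_4'$ for $n\ge42$.
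\end{prop}

\begin{proof}
Choose $A$ with $Ae_m=0$. Let $p_1',p_2'$ be the tensors $p_1,p_2$ formed in $\R^{m-1}$. They do not depend on $y_m$, and \eqref{eq:ET} holds for them with $m-1$ in place of $m$. For $q=\beta p_1+\beta'p_2$ set
\[
q'=\frac{n-1}{n-2}\beta\,p_1'+\Big(\frac{n+3}{n+2}\beta'-\frac{4\beta}{n^2-4}\Big)p_2',\qquad q^\perp=q'-q .
\]
Then $\dv q^\perp=0$. Also $Y_4=q^\perp(\by,\by)$ is harmonic, with $\mathbb EY_4^2=4\frac{n+3}{n+2}(\beta+\beta')^2$. So $q^\perp$ has no component of type $(2)$. Its values of $E$ and $T$ are the differences of those of $q'$ and $q$. In all the cases below $E(q^\perp,q^\perp)\le2.1\beta^2$. Arguing as for \eqref{eq:quad},
\begin{equation}\label{eq:pen}
Q(t_2q^\perp)\le4.2\,n\beta^2\Gamma_8\Pi_2,\qquad Q(t_3q^\perp)\le2.1(6n+4)\beta^2\Gamma_{10}\Pi_2 .
\end{equation}
We take $H=G+G^\perp$, where $G$ has type $(2)$ and $G^\perp=a(t)q^\perp$. The top degree part of $H$ will be a combination of $t_dA$ and $t_{d-2}q'$. Thus $H\in\cV'_d$ and $P(H)=P(G)+P(G^\perp)$.

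\emph{The case $n=32$.} Let $q=-720p_1-144p_2$, $G^\perp=(t_3-\frac2{25}t_2)q^\perp$ and
\[
G=(-237t_2+2280t_3-9700t_4+55000t_5)A+t_2(100p_1+22p_2)-30p_3+t_3q .
\]
In units of $10^9\Gamma_{10}$ we find $Q_0(DG,G)<-2087.3$ and $Q_1(DG,G)<1861.1$. So $P(G)<-226$.

For $q^\perp$ we have $E<2.0614\beta^2$, $T<-0.9087\beta^2$ and $\frac13\mathbb EY_4^2<1.9765\beta^2$. We bound $Q_1(DG^\perp,G^\perp)$ by $\frac1{20}Q_1((5+D)G^\perp)$ and use \eqref{eq:hardy}. This gives
\[
P(G^\perp)\le840\,\Gamma_{10}\big(215.904\,E+20.512\,T+21.32\cdot\tfrac13\mathbb EY_4^2\big),
\]
which is less than $205$ in the same units.

\emph{The case $33\le n\le41$.} With $s=n-12$, let $q=-\frac{0.37s^5}{(n-1)(n-2)}p_1$, $G^\perp=t_3q^\perp$ and
\[
G=(-1.03s^2t_2+0.5s^3t_3-0.1s^4t_4+0.03s^5t_5)A+\frac{s^4t_2p_1}{(n-1)(n-2)}+t_3q .
\]
In units of $s^{10}\Gamma_{10}$, \eqref{eq:pen} gives $2P(G^\perp)<0.54$, while
\[
\begin{array}{c|ccccccccc}
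n&33&34&35&36&37&38&39&40&41\\\hline
-2P(G)>&0.7&1.4&2.0&2.5&3.0&3.3&3.7&3.9&4.2
\end{array}
\]

\emph{The cases $n=42,43$.} Let $q=4p_1+p_2$, $G^\perp=t_2q^\perp$ and
\[
G=(-9t_2+39t_3-360t_4)A+t_2q .
\]
In units of $10^6\Gamma_8$, we have $P(G)<-23$ for $n=42$ and $P(G)<-68$ for $n=43$. In both cases $P(G^\perp)<19$.

\emph{The case $n\ge44$.} Let $q=p_1/((n-1)(n-2))$ and $H=\sigma t_2A-t_2q'$. We use \eqref{eq:XZ} with $\lambda=4$. Put $Q^+=Q_0+Q_1^+$. Formulas \eqref{eq:Q0}--\eqref{eq:Q1} and \eqref{eq:pen} give
\begin{gather*}
Q^+(t_2A)-\tfrac19Q(t_2A)\le\tfrac{16}9\big(n-7+\tfrac{21}m\big)\Gamma_4,\qquad Q^+(t_2A,t_2q)\ge\big(2n-18+\tfrac{43}m\big)\Gamma_6,\\
Q^+(t_2q)+Q(t_2q^\perp)\le\big(2n-22+\tfrac{67}m\big)\Gamma_8 .
\end{gather*}
So $P(H)<0$ for some $\sigma$, provided that
\[
\frac98\cdot\frac{(n-9)(n-10)}{(n-7)(n-8)}\cdot\frac{(n-9+21.5/m)^2}{(n-7+21/m)(n-11+33.5/m)}>1 .
\]
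For $n=44$ the left side exceeds $1.0002$. For $n\ge45$ the last factor is at least $1-7.5/(n-9)^2$. The resulting lower bound increases with $n$ and exceeds $1.002$ at $n=45$.
\end{proof}

\section{A splitting lemma}\label{sec:split}

The following is the part of the usual reduction \cite{Al,GM} which does not involve curvature.

\begin{lem}\label{lem:split}
If $\max u_i\to\infty$, then a subsequence has an admissible blow up point.
\end{lem}

\begin{proof}
Suppose first that $u_i$, or a rescaling of it, has an isolated blow up point which is not simple. Rescale by the second critical radius of the weighted mean, which tends to $0$. The point becomes isolated simple. By Proposition \ref{prop:simple} and Harnack's inequality, the normalized solutions converge to a positive harmonic function with Neumann condition and one pole. This function is $a|y|^{2-n}+b$ with $a>0$ and $b$ constant. Criticality at radius one gives $b=a$. So (B) holds.

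Assume now that all such isolated points are simple. Let $\sigma_i$ be the least distance between two points of $S_i$, with $\sigma_i=1$ if $S_i$ has one point. If $\sigma_i\not\to0$, the highest point of $S_i$ is isolated, hence simple, and (A) holds.

If $\sigma_i\to0$, rescale by $\sigma_i$ around the higher point of a closest pair. The sets $S_i$ converge to a discrete set $S$ containing $0$ and a point $y_*$ with $|y_*|=1$. The rescaled solutions are locally bounded away from $S$, and their values at the points of $S_i$ are bounded below.

If they were locally bounded everywhere, the limit would be a positive solution on the half space with two critical points on the boundary. This is excluded by the classification in \cite{LZhu}. So some point of $S$ is an isolated, hence simple, blow up point, and the solutions tend to zero away from $S$. By Harnack's inequality, every point of $S$ is then an isolated simple blow up point.

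Multiply the solutions by their value at $0$. By Proposition \ref{prop:simple} they converge to a positive harmonic function with Neumann condition and with poles at both $0$ and $y_*$. By the maximum principle its regular part at $0$ is positive. So (B) holds.
\end{proof}

\section{Proof of the main results}\label{sec:proof}

\begin{proof}[Proof of Theorem \ref{thm:crit} (1)]
An unbounded sequence of solutions has an admissible blow up point, by Lemma \ref{lem:split}. By Propositions \ref{prop:poho} and \ref{prop:line}, its profile is a nonzero element of $\cV_d'$ with $P\le0$. This is excluded, so the solutions are uniformly bounded.

Since $M$ is of positive type and $p\ge\bar p>1$, testing \eqref{eq:P} with $u$ bounds $\max_{\partial M}u$ from below. Harnack's inequality and Schauder estimates give the remaining bounds.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:crit} (2)]
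\emph{Step 1. There is $H\in\cV_d'$, with $H_d$ nontrivial, at which $I=(I_0,\dots,I_m)$ vanishes and $dI:\cV_d\to\R^n$ is onto.}

The even and odd parts of $\cV_d'$ are $P$-orthogonal. So $P$ is negative somewhere on one of them, say $\cV$. It is positive on homogeneous elements. Hence the set $\{P=0,\ dP\ne0\}$ is a nonempty hypersurface of $\cV$. By parity, $I_1,\dots,I_m$ vanish on $\cV$.

For $b\in S^{m-1}$ consider the linear map $H\mapsto Q(\partial_bH,\cdot)+Q(H,\partial_b\,\cdot)$. It is injective on $\{t^2A\}$, and on $\{t^2(b'\cdot\by)A\}$ for a fixed $b'\perp b$, as one sees by testing with $(b\cdot\by)H$. So its kernel in $\cV$ has codimension at least $\frac{m(m+1)}2-1\ge m+1$. The union of these kernels therefore has codimension at least two. So does the subspace $\{H_d=0\}$.

Choose $H$ on the hypersurface and outside these sets. Then $dI_0$ is nonzero on $\cV$, and $dI_1,\dots,dI_m$ are independent on the elements of opposite parity. This proves the claim.

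By Lemma \ref{lem:gauge} (2), and by integrating a boundary field in $y_m$, we may represent $H$ so that $\partial_mH_d=0$. We may also multiply $H$ by a small constant. Fix $K_0,\dots,K_m\in\cH_d$ with $dI_a(H)K_b=\delta_{ab}$.

\emph{Step 2. The metric.} We identify a metric $g$ on $\R^n_+$ with the metric $U^{4/(n-2)}g$ on the ball. Start from $\exp(\chi H_d)$, where $\chi$ is a radial cutoff equal to one near $0$. Its boundary is umbilic. By Lemma \ref{lem:gauge} it satisfies $(W_k)$ on a closed boundary ball around $0$.

Outside that ball, add a tangential trace-free tensor $A(x)$ times the squared distance to the boundary, cut off in the interior. This preserves umbilicity and changes $W(\nu,\cdot,\nu,\cdot)$ by a nonzero multiple of $A$. The bundle of these tensors has rank larger than $m$. So by Sard's theorem a small generic $A$, vanishing to infinite order on the closed ball, removes all zeros of $W$ outside it. We obtain a metric $g_*$ which is $C^2$ close to the Euclidean ball, satisfies $(W_k)$, and equals $\exp(H_d)$ near $0$.

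Put $x_i=e_m/i$, $r_i=1/(10i^2)$, $\epsilon_i=2^{-i}$ and $\kappa=1/n$. Given $s_i\in\R^n$ with $|s_i|\le\epsilon_i^{\kappa/2}$, set $H^i=H+\sum_as_{i,a}K_a$. Let $\eta$ be a radial cutoff supported in $B_2$ and equal to one on $B_1$. Near $0$ replace $g_*$ by $g=\exp(h)$, where
\[
h=H_d+\sum_{i\ge i_0}\eta\Big(\frac{x-x_i}{r_i}\Big)\Big[\epsilon_i^dH^i\Big(\frac{x-x_i}{\epsilon_i}\Big)-H_d(x)\Big].
\]
Since $H_d(x)=H_d(x-x_i)$, each bracket is a polynomial with coefficients $O(\epsilon_i^{\kappa/2})$. So the sum converges in $C^\infty$, and it depends continuously on $(s_i)$ in the product topology. For large $i_0$ the metric $g$ is of positive type, has umbilic boundary and satisfies $(W_k)$.

\emph{Step 3. Reduction.} Fix $i$ and use the variable $y=(x-x_i)/\epsilon$, where $\epsilon=\epsilon_i$. Put $\theta=\epsilon^d$ and $R=r_i/\epsilon$. The metric is $\exp(\theta H^i)$ on $B_R^+$.

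Let $\cE$ be the difference between the bilinear form of $(L_g,B_g)$ and the Dirichlet form. By conformal invariance its norm on $\dot H^1$ is small, uniformly in $i$. We have $R^{-(n-2)/2}\le C\theta\epsilon^{1/3}$, because $d\le\frac{n-3}2$. On $B_R^+$ we have $\theta|H^i|\le C(\epsilon(1+|y|))^{1/3}$.

Write $\Psi=\Psi_{H^i}$ and $Z_a=\hat X_aU$. Splitting the integrals at $|y|=R$ and using \eqref{eq:div}, we obtain
\begin{equation}\label{eq:E}
\begin{gathered}
\Big\|\cE(V,\cdot)-\theta\!\int L^1_{H^i}V\cdot\Big\|\le C\theta\epsilon^{1/3}\quad(V=U,Z_a),\qquad\|\cE(\Psi,\cdot)\|\le C\epsilon^{1/3},\\
\cE(U,Z_a)=\theta^2\!\int Z_aL^2_{H^i,H^i}U+O(\theta^2\epsilon^{1/3}),
\end{gathered}
\end{equation}
where the norms are those of the dual of $\dot H^1$.

Let $p=\frac n{n-2}$ and $\mathcal N(\phi)=(n-2)((U+\phi)_+^p-U^p-pU^{p-1}\phi)$. The form $\cB+\cE$ is uniformly invertible on the orthogonal complement of the $Z_a$. By the contraction principle there is a unique small $\phi$ in this complement such that the functional
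\[
\cB(\phi,\cdot)+\cE(U+\phi,\cdot)-\int_{\partial\R^n_+}\mathcal N(\phi)\,\cdot
\]
vanishes on it. This $\phi$ depends continuously on $g$. By \eqref{eq:E}, $\|\phi-\theta\Psi\|\le C\theta\epsilon^\kappa$.

Let $c_{i,a}$ be the value of the functional at $Z_a$. Since $|Z_a|\le CU$ and $1<p<2$,
\[
\Big|\mathcal N(\phi)-\frac n{n-2}U^{p-2}\phi^2\Big||Z_a|\le C|\phi|^{p+1}.
\]
The invariance of $\cB$ under simultaneous dilations and translations of $U$ and $\Psi$ gives
\[
-\frac n{n-2}\int_{\partial\R^n_+}U^{p-2}Z_a\Psi^2=-\cB(\hat X_a\Psi,\Psi)=\int\hat X_a\Psi\,L^1_{H^i}U .
\]
Together with \eqref{eq:E} and \eqref{eq:I}, this yields
\[
\theta^{-2}c_{i,a}=I_a(H^i)+O(\epsilon_i^\kappa)=s_{i,a}+O(\epsilon_i^\kappa),
\]
uniformly in all the parameters.

\emph{Step 4. Conclusion.} For large $i_0$, the continuous map $(s_i)\mapsto(s_i-\epsilon_i^{-2d}c_i)$ sends the product of the balls $|s_i|\le\epsilon_i^{\kappa/2}$ into itself. By the Schauder--Tychonoff theorem it has a fixed point. For the corresponding metric all the $c_i$ vanish. So $U+\phi$ is a weak solution for every $i\ge i_0$.

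Testing with the negative part shows that $U+\phi\ge0$. By Cherrier's regularity theorem \cite{Che} and the maximum principle, it is smooth and positive on the ball. These solutions are asymptotic in $H^1$ to bubbles of scale $\epsilon_i\to0$, so they are unbounded.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:main} and \ref{thm:sharp}]
Apply Theorem \ref{thm:crit} together with Propositions \ref{prop:pos} and \ref{prop:neg}.
\end{proof}

\section{Appendix}

\begin{proof}[Proof of Lemma \ref{lem:gauge}]
(1) If $\cW(H)=0$, the linearized Weyl--Schouten theorem gives $H=\cD V$. Third derivatives of $V$ are combinations of second derivatives of $\cD V$, so $V$ is polynomial. The conditions $H_{jn}=0$ and $\partial_tH(\by,0)=0$ show that the Hessian of $V_n(\cdot,0)$ is a multiple of the identity. After subtracting a conformal Killing field, $V$ is therefore tangent. The converse is clear.

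(2) The normal components of $\cD V$ vanish exactly when $\partial_tV_j=-\partial_jV_n$ and $m\,\partial_tV_n=\partial_jV_j$. This system has a unique polynomial solution with $V(\cdot,0)=(\bar V,0)$, and then $\partial_t\cD V=0$ at $t=0$. If $\bar\cD\bar V=0$, the solution is the conformal Killing extension of $\bar V$.

(3) We may assume that $\bar\cD\bar V$ is homogeneous of degree $k$. The case $k\le1$ is elementary. Let $k\ge2$ and $f=\frac2m\dv\bar V$. The hypothesis reads $\nabla(\by\cdot\bar V)+k\bar V=f\by$. It gives
\[
(2k+2)\,\by\cdot\bar V=r^2f,\qquad\Delta(r^2f)=(k+1)(2m+2k-km)f .
\]
The last coefficient is at most $12$. The eigenvalues of $f\mapsto\Delta(r^2f)$ are at least $2m>12$. So $f=0$ and $\bar V=0$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:Q}]
The inequality is a version of the estimates of Brendle \cite{B1}, Brendle and Chen \cite{BC} and Chen \cite{Ch}, and we use their decomposition. On the unit ball, with Euclidean metric $g_0$, let
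\[
\cS(g)=\int R_g+2\int_\partial\mathsf H_g-2(n-2)|\partial B|_g,\qquad\mathsf H_g=(n-1)h_g .
\]
Its first variation is
\[
-\int\langle\mathrm{Ric}-\tfrac12R_gg,\cdot\rangle-\int_\partial\langle\mathrm{II}-(\mathsf H_g-n+2)g,\cdot\rangle ,
\]
which vanishes at $g_0$. So the Hessian $\cS''$ annihilates $\mathcal L_Vg_0$ for tangent $V$. Also, $\cS''(fg_0,fg_0)$ is a positive multiple of $\int|\nabla f|^2-\int_\partial f^2$.

Let $S$ be trace-free and divergence-free, with $S\nu=a\nu$ on the boundary. The variation of the Einstein tensor in the direction $S$ is $-\frac12\Delta S$. That of the shape operator is $\frac12(\nabla_\nu S)^\top-\frac a2I$. Moreover $\nabla_\nu S(\nu,\nu)=-na$. Therefore
\[
\cS''(S,S)=-\frac12\int|\nabla S|^2-\frac{n+2}2\int_\partial a^2,\qquad\cS''(S,fg_0)=\frac{n-2}2\int_\partial af,
\]
and $\int_\partial a=\int\dv(Sx)=0$.

Every symmetric tensor $K\in H^1$ can be written as $K=S+\mathcal L_Vg_0+fg_0$, with $S$ as above and $V$ tangent. To see this, minimize the $L^2$ distance between the trace-free part of $K$ and $\cD V$. By Korn's inequality and elliptic regularity, the decomposition is continuous in $H^1$. So $\cS''$ extends to $H^1$.

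Take for $K$ the derivative at $s=0$ of $(U+s\Psi_H)^{4/(n-2)}\exp(sH)$, rescaled to the unit ball. It belongs to $H^1$ because $2d<n-2$. By conformal covariance and a cutoff argument, $\cS''(K,K)$ is a negative multiple of $Q(H)$. The equation for $\Psi_H$ says that $K$ is $\cS''$-orthogonal to all conformal directions. Orthogonality to $g_0$ gives $\int_\partial f=0$, and so $\cS''(fg_0,fg_0)\ge0$. Orthogonality to $fg_0$ gives
\[
\cS''(K,K)=\cS''(S,S)-\cS''(fg_0,fg_0)\le0 .
\]
If equality holds, then $S$ is constant, hence zero. So $H=\cD V$ with $V$ tangent, and $V$ is polynomial. Conversely, if $H$ is trivial then $S=0$, and $\cS''(K,K)=\cS''(K,fg_0)=0$.

Finally, invariance under dilations and translations gives
\begin{gather*}
\int\hat X_aU\,L^1_H\Psi+\hat X_a\Psi\,L^1_HU=-\int\Psi L^1_{X_aH}U,\\
\int\hat X_aU\,L^2_{H,H}U=-\int UL^2_{X_aH,H}U .
\end{gather*}
The sum of the right sides is $\frac{c_n}4Q(X_aH,H)$, which proves \eqref{eq:I}.
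\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:form}]
(1) Before normalization, integration by parts gives
\[
Q_0(H)=\int U^2\Big(|\nabla H|^2-2|\dv H|^2+8(n-2)\frac{H\by\cdot\dv H}\varrho-8m(n-2)\frac{|H\by|^2}{\varrho^2}\Big).
\]
Write $\varrho^{-\sigma}=\Gamma(\sigma)^{-1}\int_0^\infty\lambda^{\sigma-1}e^{-\lambda\varrho}d\lambda$. For $f(\by)$ homogeneous of degree $2a$ this gives
\[
\int_{\R^m}f\varrho^{-\sigma}=\pi^{m/2}\frac{\Gamma(\sigma-\frac m2-a)}{2^a\Gamma(\sigma)}(1+t)^{m+2a-2\sigma}\,\mathbb Ef .
\]
The term $|\partial_tH|^2$ produces $E$, and the other terms combine to $T$. Integrating in $t$ gives \eqref{eq:Q0}.

(2) Let $\Phi_0=U$, and define $\Phi_j$ for small integers $j$ by $\partial_t\Phi_{j+1}=-(1+t)\Phi_j$, with decay at infinity. Thus $\Phi_{-1}=U_1$ and $\Phi_{-2}=U_2$. We have $Y(-\partial)\Phi_j=Y\Phi_{j-\ell}$, and the Fourier transform of $U$ is a multiple of $e^{-|\xi|(1+t)}/|\xi|$. So $Y\Phi_{j-\ell}$, for $j=-2,-1,0,1,2$, has the symbol
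\begin{equation}\label{eq:symbols}
\frac{z(z+2)}{4(1+t)^4},\quad\frac z{2(1+t)^2},\quad1,\quad\frac{2(z+2)}{\zeta^2},\quad\frac{4(z^2+6z+12)}{\zeta^4},
\end{equation}
where $1+t=z/\zeta$.

The Neumann Green function in frequency $\xi$ is $\zeta^{-1}(e^{-|\xi||t-t'|}+e^{-|\xi|(t+t')})$. Its pairing of $x_ke^{-|\xi|t}$ with $x_le^{-|\xi|t}$ is $(C_{k+1,l+1}+1)\zeta^{-3}$. The remaining integral in $\xi$ is a Gamma integral. This gives the terms with $C_{k+1,l+1}+1$ in \eqref{eq:Q1+} and \eqref{eq:Q1}.

The Robin condition adds the term $\langle b,(\Lambda^{-1}-\Lambda_0^{-1})b\rangle$. Here $\Lambda_0=|\xi|$, $\Lambda=\Lambda_0-n/\varrho$, and $b$ is the boundary function with symbol $\sum F_{ka}\zeta^{-a-1}$. By \eqref{eq:div}, $b$ is orthogonal to the first two eigenspaces of Section \ref{sec:prel}. On the $j$-th eigenspace, $\Lambda^{-1}=\frac{n-2+2j}{2j-2}\Lambda_0^{-1}$. So the added term is at most $\frac n2\langle b,\Lambda_0^{-1}b\rangle$, which gives \eqref{eq:Q1+}.

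(3) Let $\psi_j$ be the boundary function with symbol $\zeta^{-j}$. Multiplication by $\varrho$ acts as $1-\Delta_\xi$. For $\ell=2$ this gives
\[
\varrho\Lambda\psi_j=2(1-j)\psi_j+2j(n+1-j)\psi_{j+1}.
\]
Consequently
\[
(\Lambda^{-1}-\Lambda_0^{-1})\psi_j=2n(\varrho\Lambda)^{-1}\psi_{j+1}=\frac{n\,\Gamma(n+1-j)}j\sum_{i=1}^j\frac{\psi_i}{\Gamma(n+2-i)} .
\]
The product $\langle\psi_i,\psi_j\rangle$ is a fixed multiple of $\Gamma(n+1-i-j)$. The resulting sum telescopes to the second term in \eqref{eq:Q1}.

(4) The function $YU_1$ satisfies the Robin condition and $-\Delta(YU_1)=2n(\ell-1)YU_1/\varrho$. Write $\Psi_H$ as $YU_1$ times a function of $(r,t)$. Then
\[
\cB(\Psi_H,\Psi_H)\ge2n(\ell-1)\int\frac{\Psi_H^2}\varrho .
\]
By the Cauchy--Schwarz inequality, $\cB(\Psi_H,\Psi_H)\le\frac1{2n(\ell-1)}\int\varrho\,(L^1_HU)^2$. Evaluating this integral as in (1) gives \eqref{eq:hardy}.
\end{proof}

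\end{document}
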